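\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Asymptotically exact pseudogap of a one-component Fermi gas near a $p$-wave resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pseudogap of a three-dimensional $p$-wave Fermi gas to leading order in $\gamma_0=p_{\rm F}/|k_0|$, where $k_0$ is the effective-range parameter, without assuming the $T$-matrix approximation. The temperature $T^*$ at which a dip appears in the density of states is obtained analytically. In the weak-coupling regime, $T^*-T_{\rm c}\simeq25\,T_{\rm c}^2/\varepsilon_{\rm F}$. When the molecular level lies inside the Fermi sea, $T^*-T_{\rm c}$ is non-monotonic, with a maximum close to $0.22\sqrt{\gamma_0}\,\varepsilon_{\rm F}$. In this regime perturbation theory fails at $T_{\rm c}$, and we sum self-energy and vertex corrections to all orders. The dip is then a Lorentzian of relative depth $1/\ln(1/\gamma_0)$, and the spectral weight has a single peak. In the same limit, the non-self-consistent $T$-matrix theory gives the correct $T^*$. At $T_{\rm c}$, however, it doubles the depth of the dip, halves its width, and produces a spurious zero in the spectral weight.
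\end{abstract}
\maketitle

\section{Introduction}

Feshbach resonances in $^{40}$K and $^6$Li give control over the $p$-wave interaction between identical fermions \cite{Regal,Ticknor,Zhang}, and the resulting normal gas can be probed spectroscopically \cite{Luciuk}. It is therefore useful to know how the approach to $p$-wave superfluidity shows up in single-particle spectra. In the $s$-wave unitary gas, a pairing pseudogap above the transition temperature $T_{\rm c}$ has been observed \cite{Li} and analyzed with pairing-fluctuation theory \cite{Li2026}.

The $p$-wave pseudogap was studied by Inotani, Watanabe, Sigrist, and Ohashi \cite{IWSO}. They solved the non-self-consistent $T$-matrix approximation (TMA) numerically for the effective-range parameter $k_0=-30p_{\rm F}$. They found a dip in the density of states (DOS) below a temperature $T^*$ that depends non-monotonically on the interaction strength, and they attributed this behavior to the momentum dependence of the $p$-wave vertex. The validity of the approximation was left open. Numerical $T$-matrix studies were later made of split $p$-wave resonances \cite{Inotani2} and of narrow $s$-wave resonances \cite{Tajima}. The question of validity matters, because different versions of the $T$-matrix theory disagree about the pseudogap \cite{Pini}.

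A small parameter is available, namely $\gamma_0=p_{\rm F}/|k_0|$. Its role in the phase diagram was established in Ref.~\cite{GR}, and normal-state thermodynamics was studied in Ref.~\cite{Yao}. For spectra, the expansion in $\gamma_0$ is singular near $T_{\rm c}$. The first-order singularity is familiar from superconducting fluctuations \cite{ARW,DiCastro}. Fujimoto summed all orders for a long-range interaction, for which the momentum of the fluctuations can be neglected \cite{Fujimoto}. The closest analytic work to ours is that of Lange, Tsyplyatyev, and Kopietz on a clean three-dimensional $s$-wave superconductor \cite{Lange}. They obtained a dip in the DOS and showed that the ladder result for the damping diverges logarithmically at $T_{\rm c}$. A truncated functional renormalization group then gave a finite, logarithmically enhanced damping with an estimated prefactor.

In this paper, we obtain $T^*$ and the spectra at $T_{\rm c}$, with coefficients that are exact for $\gamma_0\to0$. To our knowledge, neither has been derived before. The calculation rests on a separation of scales. When the molecular level lies inside the Fermi sea, pair fluctuations interact strongly only at momenta below about $\gamma_0p_{\rm F}$. The dip first appears when the inverse correlation length is of order $\gamma_0^{1/2}p_{\rm F}$. At $T_{\rm c}$, its shape is set by the inverse mean free path of an atom, of order $\gamma_0\ln(1/\gamma_0)p_{\rm F}$. Both scales lie outside the strongly interacting range.

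Our many-body results rely on diagrammatic power counting, and we give the order of the omitted terms. At $T_{\rm c}$ this reduces the problem to a one-dimensional random equation, for which we prove non-perturbative error bounds.

Section II introduces the model and the pair propagator. Section III derives $T^*$. Section IV treats the DOS and the spectral weight (SW) near $T_{\rm c}$. We use $\hbar=k_{\rm B}=1$ and unit volume.

\section{Formulation}

We use the two-channel Hamiltonian \cite{GR}
\begin{eqnarray}
H&=&\sum_{\bf p}\xi_{\bf p}c^\dagger_{\bf p}c_{\bf p}
+\sum_{{\bf q},j}\Big(\frac{q^2}{4m}+E_{\rm r}-2\mu\Big)B^\dagger_{{\bf q}j}B_{{\bf q}j}
\nonumber\\
&&+\frac{g}{\sqrt2}\sum_{{\bf p},{\bf q},j}p_j
\big(B^\dagger_{{\bf q}j}c_{{\bf q}/2-{\bf p}}c_{{\bf q}/2+{\bf p}}+{\rm h.c.}\big)+H'.
\label{H}
\end{eqnarray}
Here $\xi_{\bf p}=p^2/2m-\mu$, and $B_{{\bf q}j}$ annihilates one of the three $p$-wave molecules. The ultraviolet divergences of the two-atom bubble are absorbed into $g$ and $E_{\rm r}$. Matching to $k^3\cot\delta=-1/v+k_0k^2/2$, where $v$ is the scattering volume, gives
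\begin{equation}
g^2=\frac{24\pi}{m^2|k_0|},\qquad
x\equiv\frac{E_{\rm r}}{2\varepsilon_{\rm F}}=-\frac{2\gamma_0}{vp_{\rm F}^3}.
\end{equation}
The scattering matrix of Ref.~\cite{IWSO} corresponds to $-g^2D$, where $D$ is the molecular propagator in the ladder approximation.

The single-channel model of Ref.~\cite{IWSO} has a cutoff of order $|k_0|$. Processes at this scale generate atom-molecule and molecule-molecule contact interactions \cite{Levinsen}. We include them in $H'$, with arbitrary scattering lengths of order $1/|k_0|$ or smaller. As in Ref.~\cite{IWSO}, we assume a stable equilibrium gas and ignore losses and trimer formation.

We take $\gamma_0\to0$ at fixed $x$. For $\mu>0$ we write
\begin{equation}
p_\mu=\sqrt{2m\mu},\qquad u=\frac{p_\mu}{m},\qquad
N_0=\frac{mp_\mu}{2\pi^2},\qquad \gamma=\frac{p_\mu}{|k_0|}.
\end{equation}
There are three regimes \cite{GR}. In the weak-coupling regime, $x>1$, one has $\mu\simeq\varepsilon_{\rm F}$, and $T_{\rm c}$ is exponentially small in $1/\gamma_0$. In the molecular regime, $x<0$, the chemical potential is negative. In the resonant regime, $0<x<1$, the density is that of an ideal mixture up to $O(\gamma_0)$:
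\begin{equation}
n=n_{\rm F}(\mu,T)+n_{\rm M},\qquad
n_{\rm M}=6\Big(\frac{mT}{\pi}\Big)^{3/2}{\rm Li}_{3/2}(e^{-r/T}).
\label{number}
\end{equation}
Here $n_{\rm F}$ is the ideal Fermi gas density, and $r=E_{\rm r}-2\mu+O(\gamma_0)$ is the inverse static propagator at $q=0$. Setting $r=0$ and $\mu=x\varepsilon_{\rm F}$ in Eq.~(\ref{number}) determines $T_{\rm c}$, which stays finite as $\gamma_0\to0$.

For $uq\ll T\ll\mu$, the static pair bubble has the standard expansion \cite{Vollhardt}
\begin{equation}
\Pi_{ij}=N_0p_\mu^2\Big\langle\hat k_i\hat k_j
\Big[\ln\frac{\mu}{T}+{\rm const}
-\frac{7\zeta(3)}{16\pi^2T^2}(u\hat{\bf k}\cdot{\bf q})^2\Big]\Big\rangle_{\hat{\bf k}}.
\label{bubble}
\end{equation}
It enters $D^{-1}$ as $-g^2\Pi$, and $g^2N_0p_\mu^2=24\gamma\mu/\pi$. Using $\langle\hat k_x^2\hat k_z^2\rangle=1/15$ and $\langle\hat k_z^4\rangle=1/5$, we find
\begin{equation}
D_{ij}({\bf q})=\frac{\delta_{ij}-\hat q_i\hat q_j}{r+K_\perp q^2}
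+\frac{\hat q_i\hat q_j}{r+K_\parallel q^2},
\label{D}
\end{equation}
\begin{equation}
K_\perp=\frac{1+s}{4m},\qquad K_\parallel=\frac{1+3s}{4m},\qquad
s=\frac{28\zeta(3)}{5\pi^3}\,\frac{\gamma\mu^2}{T^2}.
\end{equation}
In the resonant regime the bubble changes the gradient terms only by $O(\gamma_0)$, so Eq.~(\ref{D}) holds with $s\to0$ for any fixed $T/\mu$. In the weak-coupling regime, $s\to\infty$. The ratio $\eta=(K_\perp/K_\parallel)^{1/2}$ tends to $1$ and $1/\sqrt3$, respectively.

With $\kappa=(r/K_\perp)^{1/2}$, the spectra depend on two energies,
\begin{equation}
w=u\kappa,\qquad
W=\frac{g^2p_\mu^2T}{\pi uK_\perp}=\frac{96\gamma T}{1+s}.
\label{wW}
\end{equation}
The first measures the distance from the transition. The second measures the coupling of an atom to thermal pair fluctuations.

The energy $W$ also limits the validity of Eq.~(\ref{D}). The quartic coupling $\lambda_4$ of the pair field has a part of order $g^4N_0p_\mu^4/T^2$ from the fermion loop, and a part of order $1/(m|k_0|)$ or less from $H'$. At momentum $q$, its expansion parameter is $q_{\rm G}/\max(q,\kappa)$, where $q_{\rm G}\sim\lambda_4T/K_\perp^2$. The two parts give $uq_{\rm G}\sim Ws/(1+s)$ and $uq_{\rm G}\lesssim W/(1+s)$, so that
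\begin{equation}
uq_{\rm G}\lesssim W.
\label{Gi}
\end{equation}
The transition therefore occurs at $w\lesssim W$. We will not need to know whether it is continuous or weakly first order.

The SW and the DOS are $A({\bf p},\omega)=-{\rm Im}\,G({\bf p},\omega)/\pi$ and $\rho(\omega)=\sum_{\bf p}A({\bf p},\omega)$, where $G$ is the retarded atomic Green's function. Following Ref.~\cite{IWSO}, $T^*$ is the temperature at which the local minimum of $\rho$ near $\omega=0$ disappears.

\section{Density of states and pseudogap temperature}

We first evaluate the one-loop self-energy, and then show that it suffices near $T^*$. Its singular part comes from static fluctuations with $q\sim\kappa$:
\begin{equation}
\Sigma({\bf p},\omega)=2g^2p_\mu^2T\sum_{\bf q}
\frac{\hat p_iD_{ij}({\bf q})\hat p_j}{\omega+\xi_{\bf p}-u\hat{\bf p}\cdot{\bf q}+i0}
=-i\int_0^\infty dt\,C(t)\,e^{i(\omega+\xi_{\bf p})t}.
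\label{Sigma}
\end{equation}
Here $C(t)$ is the correlation function of the pair field $\Delta=\sqrt2gp_\mu\hat{\bf p}\cdot{\bf B}$ along the path ${\bf R}=ut\hat{\bf p}$. To compute it, we write
\begin{equation}
K_\perp\hat p_iD_{ij}\hat p_j=\frac1{q^2+\kappa^2}
-\frac{(\hat{\bf p}\cdot{\bf q})^2}{\kappa^2}
\Big(\frac1{q^2+\eta^2\kappa^2}-\frac1{q^2+\kappa^2}\Big).
\end{equation}
The Fourier transform of the bracket is $(\kappa/4\pi)\int_\eta^1dy\,e^{-y\kappa R}$. Along the path, $-(\hat{\bf p}\cdot{\bf q})^2$ becomes $\partial_R^2$. Thus, for $t>0$,
\begin{equation}
C(t)=\frac W2\Big[\frac{e^{-wt}}{t}+w\int_\eta^1dy\,y^2e^{-ywt}\Big].
\label{C}
\end{equation}

The first-order change in the DOS is $-{\rm Im}\sum_{\bf p}G_0^2\Sigma/\pi$. Since $\int d\xi\,e^{i\xi t}(\omega-\xi+i0)^{-2}=-2\pi te^{i\omega t}$, it equals $-2N_0{\rm Re}\int_0^\infty dt\,tC(t)e^{2i\omega t}$. Adding the free DOS, we obtain
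\begin{equation}
\frac{\rho(\omega)}{N_0}=1+\frac{\omega}{2\mu}-\frac WwF_\eta\Big(\frac{2\omega}{w}\Big),
\label{rho1}
\end{equation}
\begin{equation}
F_\eta(X)=\frac1{1+X^2}+\int_\eta^1dy\,\frac{y^2(y^2-X^2)}{(y^2+X^2)^2}.
\end{equation}
This is the $p$-wave form of the first-order fluctuation correction \cite{DiCastro,Lange}.

A local minimum exists when the steepest descent of the last term in Eq.~(\ref{rho1}) exceeds the background slope $1/2\mu$. The function $F_\eta$ is even, so the threshold is
\begin{equation}
w_*^2=4{\cal M}_\eta\,\mu W,\qquad {\cal M}_\eta=\max_X|F_\eta'(X)|.
\label{wstar}
\end{equation}
The substitution $y=X\tan\theta$ gives, for $X>0$,
\begin{equation}
-F'_\eta(X)=\frac{2X}{(1+X^2)^2}
+\Big[2\theta-\frac32\sin2\theta+\frac14\sin4\theta\Big]_{\theta=\arctan(\eta/X)}^{\theta=\arctan(1/X)}.
\end{equation}
Its maximum is ${\cal M}_1=3\sqrt3/8$ at $X=1/\sqrt3$, and ${\cal M}_{1/\sqrt3}\simeq1.33$ at $X\simeq0.38$. Because $w^2=8\mu r/(1+s)$, the factor $1+s$ cancels from Eq.~(\ref{wstar}). The pseudogap thus appears when $r$ falls below
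\begin{equation}
r_*=48{\cal M}_\eta\,\frac{p_\mu}{|k_0|}\,T.
\label{rstar}
\end{equation}

We now examine the omitted terms at $|\omega|\sim w\sim w_*$. They are of four kinds.

(i) \emph{Further critical lines.} Each additional line, crossed or uncrossed, brings one factor $C(t)$ and two time integrals of range $1/w$. The short-time end can add a logarithm. The relative correction is of order $(W/w)\ln(T/w)$. The same estimate holds for the slope, since these terms vary with $\omega$ on the scale $w$.

(ii) \emph{Interactions between critical modes.} By Eq.~(\ref{Gi}), their relative size is at most of order $W/w$.

(iii) \emph{Dynamics and curvature.} A mode with $q\sim\kappa$ has a frequency of order $w^2/\mu$ in the resonant regime, and a relaxation rate of order $w^2/T$ at weak coupling. The recoil energy is of order $w^2/\mu$. These energies are added to denominators of order $w$, so the relative corrections are at most of order $w/T$. The variation of the vertex and of $N_0$ contributes $w/\mu$.

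(iv) \emph{Noncritical fluctuations.} In the resonant regime they give smooth corrections of order $\gamma_0$, and a damping of order $W$. At weak coupling they renormalize the Fermi-liquid parameters by $O(\gamma_0)$ and give a damping of order $\gamma_0^2T^2/\mu\ll w_*$. Pair modes with $uq\sim T$ change $\rho/N_0$ by an amount of order $W/T$ over a range $T$. Their slope, $W/T^2\sim T/\mu^2$, is negligible compared with $1/\mu$.

In the resonant regime, $W/w_*$ and $w_*/T$ are both $O(\gamma_0^{1/2})$. At weak coupling they are of order $(T/\mu)^{3/2}$ and $(T/\mu)^{1/2}$, which are exponentially small. Equation (\ref{rstar}) is therefore asymptotically exact in both regimes. The TMA contains the term we kept, so it has the same limit.

It remains to convert $r_*$ into a temperature at fixed density. At weak coupling the change in $\mu$ between $T_{\rm c}$ and $T^*$ is smaller than $r_*$ by powers of $T_{\rm c}/\varepsilon_{\rm F}$. Equation (\ref{bubble}) then gives $r=(8\gamma\mu/\pi)\ln(T/T_{\rm c})$. The effective range cancels, leaving
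\begin{equation}
T^*-T_{\rm c}=6\pi{\cal M}_{1/\sqrt3}\,\frac{T_{\rm c}^2}{\varepsilon_{\rm F}}\,[1+O(\gamma_0)]
\simeq25\,\frac{T_{\rm c}^2}{\varepsilon_{\rm F}}\qquad(x>1).
\label{TBCS}
\end{equation}
Here $T_{\rm c}$ is the true transition temperature, including induced-interaction corrections.

In the resonant regime, $\mu$ changes only by $O(\gamma_0)$ between $T_{\rm c}$ and $T^*$. The leading change in Eq.~(\ref{number}) comes from ${\rm Li}_{3/2}(e^{-\alpha})=\zeta(3/2)-2\sqrt{\pi\alpha}+O(\alpha)$. Number conservation requires
\begin{equation}
\Big(\frac32n_{\rm M}+T\frac{\partial n_{\rm F}}{\partial T}\Big)\frac{T^*-T_{\rm c}}{T_{\rm c}}
=\frac{2n_{\rm M}}{\zeta(3/2)}\sqrt{\frac{\pi r_*}{T_{\rm c}}},
\end{equation}
with the densities evaluated at $T_{\rm c}$. Inserting $r_*=18\sqrt3\,\gamma_0\sqrt x\,T_{\rm c}$, we find
\begin{equation}
\frac{T^*-T_{\rm c}}{T_{\rm c}}
=\frac{4(18\sqrt3\,\pi)^{1/2}}{3\zeta(3/2)}\,
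\frac{x^{1/4}\sqrt{\gamma_0}}{1+2T\partial_Tn_{\rm F}/(3n_{\rm M})}
\qquad(0<x<1).
\label{Tres}
\end{equation}
The numerical prefactor is $5.05$, and the relative error is $O(\gamma_0^{1/2}\ln\gamma_0^{-1})$. The unknown couplings in $H'$ shift both temperatures only by $O(\gamma_0)$.

In the molecular regime, the atomic band lies at $\omega\ge|\mu|$, where $\omega+\xi_{\bf p}\ge2|\mu|$. Soft pair modes then produce no small denominator. The band receives only regular $O(\gamma_0)$ corrections and develops no dip. As in Ref.~\cite{IWSO}, we do not count the weak molecular continuum below the band as a pseudogap.

Equation (\ref{Tres}) establishes the non-monotonic behavior found numerically in Ref.~\cite{IWSO}. The coefficient of $\sqrt{\gamma_0}$ in $T^*-T_{\rm c}$ is positive for $0<x<1$ and vanishes at both ends. If we neglect the small thermal part of $n_{\rm F}$, then $T_{\rm c}\simeq0.066\varepsilon_{\rm F}(1-x^{3/2})^{2/3}$, and
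\begin{equation}
\max_x\,(T^*-T_{\rm c})\simeq0.22\sqrt{\gamma_0}\,\varepsilon_{\rm F}
\quad{\rm at}\quad x\simeq5^{-2/3}.
\label{max}
\end{equation}
For $k_0=-30p_{\rm F}$, this point is $1/(vp_{\rm F}^3)\simeq-5.1$. The explanation proposed in Ref.~\cite{IWSO} is also confirmed. For an $s$-wave vertex, $g^2p_\mu^2$ in Eq.~(\ref{wW}) is replaced by a constant, and $r_*/T$ grows as $1/p_\mu$ when the Fermi surface shrinks.

The dipolar splitting of the resonance \cite{Ticknor} is easily included for $0<x<1$. Suppose that $N_{\rm c}$ molecular states are degenerate and that the others lie much more than $T$ above them. Equation (\ref{rho1}) is linear in $W$, and averaging over $\hat{\bf p}$ multiplies $W$ by $N_{\rm c}/3$. Equation (\ref{Tres}) acquires the factor $(N_{\rm c}/3)^{1/2}$, and the coefficient $6$ in Eq.~(\ref{number}) becomes $2N_{\rm c}$.

\section{Spectral weight and density of states near $T_{\rm c}$}

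We now restrict ourselves to $0<x<1$ and define $L=\ln(1/\gamma_0)$. When $w$ and $|\omega|$ are of order $WL$ or smaller, the corrections of type (i) are of relative order unity and must be summed. We will find that the atomic damping rate is $\Gamma\simeq WL/2$.

We divide the pair field into slow, intermediate, and fast parts by writing
\begin{equation}
\frac1{q^2+\kappa^2}=
\Big[\frac1{q^2+\kappa^2}-\frac1{q^2+\Lambda^2/u^2}\Big]
+\Big[\frac1{q^2+\Lambda^2/u^2}-\frac1{q^2+q_1^2}\Big]
+\frac1{q^2+q_1^2},
\end{equation}
with $\Lambda=WL^{4/3}$ and $q_1=\sqrt{mWL}$. Each term is positive and defines a separate field. By Eq.~(\ref{Gi}), the intermediate and fast fields are Gaussian and independent of the slow field, up to corrections of order $W/\Lambda$.

The slow field $\phi$ is static, and its correlation function along the path is
\begin{equation}
C_\phi(t)=\frac{W}{2t}\big(e^{-wt}-e^{-\Lambda t}\big).
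\label{Cphi}
\end{equation}
Interactions change this by a relative amount $O(1/L)$ at the relevant times $t\lesssim1/\Gamma$. The other two fields have correlation times at most $1/\Lambda\ll1/\Gamma$, and we treat their lines as local along the path. The error is set by $\int dt\,tC(t)$ for these modes, which is $W/2\Lambda=O(L^{-4/3})$.

For the intermediate field, the molecular energy $E_q=q^2/4m$ and the recoil energy are smaller than $\Gamma$. If they are neglected, this field is a static complex white noise $\chi$, with
\begin{equation}
\langle\chi(t)\chi^*(t')\rangle=2\Gamma_2\delta(t-t'),\qquad
\langle\chi\chi\rangle=0,\qquad
\Gamma_2=\frac W2\ln\frac{uq_1}{\Lambda}.
\end{equation}
We keep all of its diagrams, including the crossed ones.

For the fast field, $E_q\gtrsim\Gamma$. Its self-energy insertions give the damping $\Gamma_1=(W/2)\ln(p_\mu/q_1)+O(W)$. A fast line may also enclose an extended stretch of fermion line. This stretch returns to its starting point and propagates at a frequency shifted by $E_q$. The integral over its duration therefore oscillates and is reduced by a factor $\Gamma/E_q$.

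The terms dropped in the last two paragraphs carry the factor $\min(E_q/\Gamma,\Gamma/E_q)$ under the integral $W\int dq/q$. They amount to local vertices of strength $O(W)$, without a logarithm. They change $G$ by a relative amount $O(1/L)$, but their effect on the DOS is smaller, for the following reason.

Along the path, a retarded particle line runs only forward and a hole line only backward, whatever their frequency shifts and transverse momenta. A local line joins a forward-to-backward turn to a backward-to-forward turn at the same point. Fermion lines thus extend to both sides of this point, and it cannot be the rearmost point of a closed loop. The DOS is given by closed loops, so diagrams made only of local lines do not contribute to it. The residual vertices affect $\rho$ only together with $\phi$, whose contribution is itself $O(1/L)$. They change $\rho/N_0$ by $O(L^{-2})$.

Up to errors $O(L^{-4/3})$ in $\rho/N_0$, we are left with the Andreev equation
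\begin{equation}
\dot\psi_1=iz\psi_1-i\Delta\psi_2,\qquad
\dot\psi_2=-iz\psi_2+i\Delta^*\psi_1,
\label{Andreev}
\end{equation}
where $z=\omega+i\Gamma_1$ and $\Delta=\chi+\phi$. The noise is the limit of a smooth field, so the Stratonovich rule applies. Both $\Gamma_1$ and $\Gamma_2$ approach $WL/4$, and
\begin{equation}
\Gamma\equiv\Gamma_1+\Gamma_2=\frac{WL}{2}\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big].
\label{Gamma}
\end{equation}

Equation (\ref{Andreev}) is a fluctuating gap model, whose white-noise limit is well known \cite{Bartosch}. The treatment of thermal pair fluctuations as static disorder is discussed in Ref.~\cite{Coleman}. We use Riccati amplitudes \cite{Schopohl} and a moment hierarchy of the type introduced by Berezinskii \cite{Berezinskii}. The bounds (\ref{bound}) and (\ref{Gbound}) below hold for any stationary $\phi$ that is independent of $\chi$ and has zero mean and a finite fourth moment. In particular, $\phi$ need not be Gaussian.

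Let $a=\psi_1/\psi_2$ for the solution decaying at $t\to-\infty$, and $b=\psi_2/\psi_1$ for the solution decaying at $t\to+\infty$. They obey
\begin{equation}
\dot a=2iza-i\Delta-i\Delta^*a^2,\qquad
-\dot b=2izb-i\Delta^*-i\Delta b^2,
\label{Riccati}
\end{equation}
and $|a|,|b|<1$ because $\Gamma_1>0$. Matching the two solutions at $t=0$ gives
\begin{equation}
\frac{\rho}{N_0}={\rm Re}\Big\langle\frac{1+ab}{1-ab}\Big\rangle
=1+2\,{\rm Re}\sum_{n\ge1}\langle a_nb_n\rangle_\phi.
\label{series}
\end{equation}
Here $a_n$ and $b_n$ are the averages of $a^n$ and $b^n$ over $\chi$ at fixed $\phi$. The average factorizes because $a(0)$ and $b(0)$ depend on $\chi$ on opposite half-lines. Termwise averaging is allowed because $Y=(1+|a|^2)/(1-|a|^2)$ has a finite mean. Indeed, the damping contributes $-2\Gamma_1(Y^2-1)$ to its drift, whereas $\Delta$ contributes terms at most linear in $Y$.

On analytic functions of $a$, the noise acts through the generator $-\Gamma_2(\partial_aa^2\partial_a+a^2\partial_a^2)$, which maps $a^n$ to $-2n^2\Gamma_2a^n$. Therefore
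\begin{equation}
\dot a_n=-\lambda_na_n-in(\phi\,a_{n-1}+\phi^*a_{n+1}),\qquad
\lambda_n=2n(\Gamma_1-i\omega)+2n^2\Gamma_2,
\end{equation}
with $a_0=1$. The vertex corrections due to $\chi$ are the difference between $\lambda_n$ and $n\lambda_1$. They are as large as the self-energy terms for $n\ge2$, but they are absent for $n=1$. Since $a_n$ is bounded,
\begin{equation}
a_n(t)=-in\int_0^\infty dt'\,e^{-\lambda_nt'}\,[\phi\,a_{n-1}+\phi^*a_{n+1}](t-t').
\label{integral}
\end{equation}

Define $\|f\|_k=\langle|f|^k\rangle_\phi^{1/k}$ and $\sigma=\|\phi\|_4/\Gamma_2$. We apply the Minkowski and H\"older inequalities to Eq.~(\ref{integral}), using stationarity and ${\rm Re}\,\lambda_n\ge2n^2\Gamma_2$. Starting from $|a_n|\le1$, two successive applications give
\begin{equation}
\|a_n\|_4\le\frac\sigma n\quad(n\ge1),\qquad
\|a_n\|_2\le\frac{\sigma}{2n}\Big(\frac{\sigma}{n-1}+\frac{\sigma}{n+1}\Big)
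=\frac{\sigma^2}{n^2-1}\quad(n\ge2).
\end{equation}
For $n=1$, we separate the term $\bar a=-i\int_0^\infty dt'\,e^{-\lambda_1t'}\phi(-t')$. Then
\begin{equation}
\|\bar a\|_4\le\frac\sigma2,\qquad
\|a_1-\bar a\|_{4/3}\le\frac\sigma2\|a_2\|_2\le\frac{\sigma^3}{6}.
\end{equation}
The same bounds hold for $b_n$, with $\bar b=-i\int_0^\infty dt'\,e^{-\lambda_1t'}\phi^*(t')$.

Writing $a_1b_1-\bar a\bar b=(a_1-\bar a)b_1+\bar a(b_1-\bar b)$, we see that its average is at most $\sigma^4/6+\sigma^4/12=\sigma^4/4$ in modulus. The terms $\langle a_nb_n\rangle_\phi$ with $n\ge2$ sum to at most $\sigma^4\sum_{n\ge2}(n^2-1)^{-2}<\sigma^4/4$. Finally, $\langle\bar a\bar b\rangle_\phi=-\int_0^\infty dt\,tC_\phi(t)e^{-\lambda_1t}$, where $C_\phi(t)=\langle\phi(0)\phi^*(t)\rangle$. Equation (\ref{series}) now gives
\begin{equation}
\Big|\frac{\rho(\omega)}{N_0}-1+2\,{\rm Re}\int_0^\infty dt\,t\,C_\phi(t)\,e^{-2(\Gamma-i\omega)t}\Big|
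\le\frac{\langle|\phi|^4\rangle}{\Gamma_2^4}.
\label{bound}
\end{equation}

In our case $\langle|\phi|^4\rangle=O(W^2\Lambda^2)$, so the right side is $O(L^{-4/3})$. The term $e^{-\Lambda t}$ in Eq.~(\ref{Cphi}) contributes at most $W/\Lambda=L^{-4/3}$. We conclude that, for $w,|\omega|\lesssim\Gamma$,
\begin{equation}
\frac{\rho(\omega)}{N_0}=1-{\rm Re}\,\frac{W}{w+2\Gamma-2i\omega}+O(L^{-4/3}).
\label{rhoall}
\end{equation}
This joins the fluctuation term of Eq.~(\ref{rho1}) when $w\gg\Gamma$. At the transition $w\lesssim W$, and we obtain
\begin{equation}
\frac{\rho(\omega)}{N_0}=1-\frac1L\,\frac{\Gamma^2}{\omega^2+\Gamma^2}+O(L^{-4/3}),
\qquad
\Gamma\simeq48\,\frac{p_\mu}{|k_0|}\,T_{\rm c}\ln\frac{|k_0|}{p_{\rm F}}.
\label{rhoTc}
\end{equation}
The logarithm in $\Gamma$ has the same origin as that found in Ref.~\cite{Lange}. To leading order, the relative depth of the dip is independent of $x$. The interaction dependence resides in the width $\Gamma\propto\sqrt x\,T_{\rm c}$. In the approximation used for Eq.~(\ref{max}), the width is largest at $x=3^{-2/3}$.

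We next turn to the SW, starting with $\phi=0$. For $t>0$, the particle component of the Green's function of Eq.~(\ref{Andreev}) is $-i\Psi/[1-a(0)b(0)]$, where $\Psi=\psi_1(t)/\psi_1(0)$ is taken from the solution decaying at $+\infty$. All $a_n$ and $b_n$ with $n\ge1$ vanish when $\phi=0$. Averaging over the noise on the left therefore removes the denominator. For $t<0$, the Green's function has an overall factor $b(0)$ and averages to zero.

As a function of its starting point $t'$, the ratio $\Psi$ obeys $-\partial_{t'}\Psi=(iz-i\chi b)\Psi$. By Eq.~(\ref{Riccati}), $\langle-i\chi b\Psi\rangle=-\Gamma_2\langle\Psi\rangle$. Hence $\langle\Psi\rangle=e^{(i\omega-\Gamma)t}$, and the averaged propagator is $(\omega-\xi_{\bf p}+i\Gamma)^{-1}$.

To restore $\phi$, let $V$ be the corresponding off-diagonal potential. The resolvents with and without $V$ satisfy
\begin{equation}
{\cal G}={\cal G}_\chi+{\cal G}_\chi V{\cal G}_\chi+{\cal G}_\chi V{\cal G}V{\cal G}_\chi.
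\end{equation}
The second term averages to zero. We take the expectation value of the third in a plane wave $e$, using the mean square per unit length as the squared norm. Each resolvent has norm at most $1/\Gamma_1$. By independence, $\|V{\cal G}_\chi e\|^2=\langle|\phi|^2\rangle\|{\cal G}_\chi e\|^2$, and likewise for ${\cal G}_\chi^\dagger$. Thus
\begin{equation}
\Big|G({\bf p},\omega)-\frac1{\omega-\xi_{\bf p}+i\Gamma}\Big|
\le\frac{\langle|\phi|^2\rangle}{\Gamma_1^3}.
\label{Gbound}
\end{equation}
With $\langle|\phi|^2\rangle\simeq W\Lambda/2$, this gives
\begin{equation}
A({\bf p},\omega)=\frac1\pi\,\frac{\Gamma}{(\omega-\xi_{\bf p})^2+\Gamma^2}\,\big[1+O(L^{-2/3})\big],
\label{A}
\end{equation}
uniformly for $|\omega|,|\xi_{\bf p}|\lesssim\Gamma$. The limiting SW has a single peak, although the DOS has a dip.

We can now test the TMA at $T_{\rm c}$. Equations (\ref{Sigma}) and (\ref{C}) give
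\begin{equation}
\Sigma_{\rm TMA}=-\frac{iW}{2}\ln\frac{\Omega_0}{-i(\omega+\xi_{\bf p})},\qquad\Omega_0\sim\varepsilon_{\rm F}.
\end{equation}
This diverges on the hole branch $\omega=-\xi_{\bf p}$, so the SW vanishes there. At $p=p_\mu$ the TMA therefore has a zero at $\omega=0$, where Eq.~(\ref{A}) has its maximum.

For the DOS, we close the $\xi$ integral in the upper half-plane, where the pole lies at $\xi\simeq\omega+i\Gamma$. Including the large semicircle, the result is $\rho/N_0={\rm Re}[(1-\Sigma')/(1+\Sigma')]$, with $\Sigma'=\partial_\xi\Sigma_{\rm TMA}\simeq W/[2(\Gamma-2i\omega)]$ at the pole. To leading order,
\begin{equation}
\frac{\rho_{\rm TMA}(\omega)}{N_0}=1-\frac2L\,\frac{\Gamma^2}{4\omega^2+\Gamma^2}.
\end{equation}
This dip is twice as deep and half as wide as that in Eq.~(\ref{rhoTc}). The errors in the SW and in the DOS both arise because the TMA leaves the intermediate hole undamped.

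The BCS-like estimate of the pseudogap size used in Ref.~\cite{IWSO} also fails in this limit. It gives a gap of order $gp_\mu\sqrt{n_{\rm M}}\sim\gamma_0^{1/2}\varepsilon_{\rm F}$, which is parametrically larger than $\Gamma$. That estimate assigns zero momentum to all molecules, whereas most of them have thermal momenta and only broaden the atomic peak.

\section{Summary}

We have determined the pseudogap of a one-component $p$-wave Fermi gas in the limit $p_{\rm F}/|k_0|\to0$. The dip in the DOS appears under the condition (\ref{rstar}). This gives the pseudogap temperatures (\ref{TBCS}) and (\ref{Tres}), and shows that the non-monotonic pseudogap region of Ref.~\cite{IWSO} survives beyond the TMA. At $T_{\rm c}$ in the resonant regime, the sum of all orders gives the DOS (\ref{rhoTc}) and the SW (\ref{A}). Both the dip and the SW on the hole branch differ from the TMA at leading order.

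These results hold at fixed detuning. They do not describe the windows around $x=0$ and $x=1$, whose widths vanish with $\gamma_0$. The numerical coefficients in the expansion are also large. For $k_0=-30p_{\rm F}$, one has $r_*/T_{\rm c}\simeq0.6$ at the maximum (\ref{max}), so Eq.~(\ref{Tres}) is only a rough estimate there. The corrections at $T_{\rm c}$ decrease only as powers of $1/\ln(1/\gamma_0)$, and we do not exclude a two-peak SW at this value of $k_0$. Since $\gamma_0\propto n^{1/3}$, the accuracy improves at lower density. The limiting laws also provide benchmarks for approximate theories of the $p$-wave gas.

\end{document}
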